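# The Connes–Karoubi character on $K_2$ as a determinant of holonomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaad proved that the Connes–Karoubi multiplicative character on $K_2$ agrees with the Brown–Helton–Howe determinant invariant. We give a short proof from the definitions. A linear differential equation assigns an invertible operator to each edge of Karoubi's simplicial set. The determinant of the product around a triangle is the exponential of the Connes–Karoubi integral over that triangle. Multiplying over the triangles of a cycle gives the theorem.

## 1. Introduction

Let $H$ be a separable infinite-dimensional Hilbert space. Write $\mathcal L$ for the bounded operators on $H$, $\mathcal L^1$ for the trace class, and $q:\mathcal L\to\mathcal C=\mathcal L/\mathcal L^1$ for the quotient map.

Let $\mathcal M^1$ be the algebra of bounded operators $x=(x_{ij})$ on $H\oplus H$ whose blocks $x_{12},x_{21}$ are Hilbert–Schmidt. It is a Banach algebra with norm $\|x\|+\|[F_0,x]\|_2$, where $F_0=\operatorname{diag}(1,-1)$. The compression $s(x)=x_{11}$ satisfies

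$$
s(xy)-s(x)s(y)=x_{12}y_{21}. \tag{1}
$$

The right side is a bounded bilinear map into $\mathcal L^1$ with the trace norm. In particular, $R=q\circ s:\mathcal M^1\to\mathcal C$ is a unital homomorphism.

Let $M:K_2(\mathcal M^1)\to\mathbb C/2\pi i\mathbb Z$ be the universal multiplicative character [CK]. Let $d:K_2(\mathcal C)\to\mathbb C^*$ be the universal determinant invariant [B, HH]. Both are defined in Section 2, with the conventions of [K].

**Theorem** (Kaad [K, Theorem 4.7]). *On all of $K_2(\mathcal M^1)$,*

$$\exp\circ M=d\circ R_*.$$

The version for an arbitrary odd 2-summable Fredholm module follows by functoriality; see Section 4.

### Previous work

Connes and Karoubi [CK, §5, Theorem 5.6] showed that $M$ is induced by a central extension of $E(\mathcal M^1)$. They built it from the auxiliary Banach algebra $\mathcal T^1=\mathcal L\times_{\mathcal C}\mathcal M^1$. (Our description of [CK] follows the accounts in [K] and [HK].)

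Building on their argument, Kaad proved the theorem in the following steps.

1. Factor the cyclic cocycle through the relative continuous cyclic homology of $\mathcal T^1\to\mathcal M^1$. Kaad credits this step to [CK].
2. Lift smooth simplices from $GL(\mathcal M^1)$ to $GL(\mathcal T^1)$.
3. Use the vanishing theorem $K_1(\mathcal T^1)=0$ of [CK].
4. Describe three relative homology groups by algebraic Čech complexes.
5. Identify the exponential of a relative logarithm with a Fredholm determinant.

Later work takes the central extension as the definition of $M$ [HK], or compares these invariants with further constructions [Mi, KNW]. I know of no earlier proof simpler than the Connes–Karoubi–Kaad argument.

### What is new

The new contribution is the proof. It replaces the five steps by an explicit lift of edges (Lemma 1) and an exact identity on each individual triangle (Lemma 2). It needs no auxiliary Banach algebra, relative cyclic homology, Čech complex or lifting theorem for simplices. It uses no lemma of [K] and nothing from [CK, §5]. Its analytic tools are linear differential equations and Liouville's formula, and the latter is already needed in step 5 above.

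The underlying ideas are classical. Reading (1) as a curvature is the viewpoint of Quillen [Q]. Pressley and Segal [PS, §§4.4, 6.6] relate central extensions to holonomy and to the cocycle (2) below. The calculation in Lemma 2 is the usual variation formula for parallel transport. Differentiating along a path to prove determinant formulas of Helton–Howe–Pincus type appears, for example, in [E].

## 2. Definitions and standard facts

All chain complexes are unnormalised and have integer coefficients. The groups $GL$ and $E$ are the stable general linear and elementary groups. In the nerve $BG$ of a discrete group,

$$\partial[u|v]=[v]-[uv]+[u].$$

### The multiplicative character

Put

$$
\Omega(x,y)=s([x,y])-[s(x),s(y)]=x_{12}y_{21}-y_{12}x_{21}.
$$

This is an alternating bounded bilinear map into $\mathcal L^1$. Since

$$F_0[F_0,x][F_0,y]=-4\operatorname{diag}(x_{12}y_{21},\,-x_{21}y_{12}),$$

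the cyclic cocycle used by Connes and Karoubi is

$$
\tau(x,y):=-\tfrac14\operatorname{Tr}\big(F_0[F_0,x][F_0,y]\big)=\operatorname{Tr}\Omega(x,y). \tag{2}
$$

We use the same notation for $m\times m$ matrices over $\mathcal M^1$, replacing $H$ by $H^m$. Then $s$ acts entrywise, and $\tau$ is the original cocycle composed with the generalised trace.

Let $X$ be Karoubi's simplicial set, denoted $R(\mathcal M^1)$ in [K]. Its $n$-simplices are the smooth maps $\sigma:\Delta^n\to GL_m(\mathcal M^1)$ with $\sigma(\mathbf 0)=1$, stabilised in $m$. Here $\Delta^n=\{t_i\ge0,\ \sum t_i\le1\}$ has vertices $\mathbf 0,\dots,\mathbf n$. A triangle has boundary $\partial\sigma=\sigma_0-\sigma_1+\sigma_2$, where

$$
\sigma_0(t)=\sigma(1-t,t)\,\sigma(1,0)^{-1},\qquad \sigma_1(t)=\sigma(0,t),\qquad \sigma_2(t)=\sigma(t,0).
$$

There is a simplicial map $\theta:X\to BGL(\mathcal M^1)$, given by

$$\theta(\sigma)=\big[\sigma(\mathbf 0)\sigma(\mathbf 1)^{-1}\,\big|\cdots\big|\,\sigma(\mathbf{n-1})\sigma(\mathbf n)^{-1}\big].$$

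On an edge $\gamma$ and a triangle $\sigma$ this reads

$$
\theta(\gamma)=[\gamma(1)^{-1}],\qquad \theta(\sigma)=[\sigma_2(1)^{-1}\,|\,\sigma_0(1)^{-1}]. \tag{3}
$$

It induces $\theta_*:K_2^{\rm rel}(\mathcal M^1):=\pi_2(|X|^+)\to K_2(\mathcal M^1)$.

Let $\xi\in K_2^{\rm rel}(\mathcal M^1)$. Represent its Hurewicz image in $H_2(|X|^+)=H_2(X)$ by a cycle $z=\sum n_\sigma\sigma$. The relative Chern character $\mathrm{ch}_2^{\rm rel}(\xi)$ is the generalised trace of

$$
\sum n_\sigma\,\frac12\int_{\Delta^2}(\omega_1\otimes\omega_2-\omega_2\otimes\omega_1)\,dt_1\,dt_2,
\qquad \omega_i=\frac{\partial\sigma}{\partial t_i}\,\sigma^{-1}.
$$

As $\tau$ is alternating,

$$
\tau(\mathrm{ch}_2^{\rm rel}\xi)=\sum n_\sigma I(\sigma),\qquad
I(\sigma):=\int_{\Delta^2}\tau(\omega_1,\omega_2)\,dt_1\,dt_2. \tag{4}
$$

The multiplicative character is defined by

$$
M(\theta_*\xi)=\tau(\mathrm{ch}_2^{\rm rel}\xi)\pmod{2\pi i\mathbb Z}. \tag{5}
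$$

The surjectivity of $\theta_*$ is part of the construction of $M$ in [CK]. It is what makes (5) a definition on all of $K_2(\mathcal M^1)$.

### The determinant invariant

Let $J_*$ be the kernel of the surjective chain map $q:C_*(BE(\mathcal L))\to C_*(BE(\mathcal C))$. It is generated by differences of simplices with the same image. Define a homomorphism $D:J_1\to\mathbb C^*$ by

$$
D([u]-[v])=\det(uv^{-1})\qquad\text{when }q(u)=q(v),
$$

where $\det$ is the Fredholm determinant. Use the standard identification

$$K_2(\mathcal C)=\pi_2(BE(\mathcal C)^+)\cong H_2(E(\mathcal C))$$

given by the Hurewicz map. The determinant invariant is the connecting map followed by $D$. That is, for a 2-cycle $c$,

$$
d([c])=D(\partial\tilde c)\qquad\text{for any }\tilde c\in C_2(BE(\mathcal L))\text{ with }q(\tilde c)=c. \tag{6}
$$

This is the definition in [K, §2.2], where $[u]-[v]$ is written as a pair $(u,v)$.

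For completeness we check that it makes sense. If $\ell:E(\mathcal C)\to E(\mathcal L)$ is a set-theoretic section, then $D$ is the restriction of the homomorphism $[u]\mapsto\det(u\,\ell(qu)^{-1})$. Also $D$ is trivial on $\partial J_2$, because

$$uv(u'v')^{-1}=u(vv'^{-1})u^{-1}\cdot uu'^{-1}$$

and $\det$ is multiplicative and invariant under conjugation [S, Chapter 3].

### Three standard facts

**(A) Linear equations.** In a unital Banach algebra, the equation $U'=aU$, $U(0)=1$, with $a$ smooth on $[0,1]$, has a unique solution. The solution is invertible. It depends smoothly on any parameters on which $a$ depends smoothly.

**(B) Liouville's formula.** Let $W$ be a $C^1$ path of invertible operators with $W(0)=1$ and $W'=CW$, where $C$ is a trace-norm continuous path of trace class operators. Then $W(1)-1$ is trace class and

$$\det W(1)=\exp\int_0^1\operatorname{Tr}C(r)\,dr.$$

Indeed, $W(r)-1=\int_0^r CW$ is $C^1$ in trace norm, so $W(r+h)W(r)^{-1}=1+hC(r)+o(h)$ in that norm. The expansion $\det(1+T)=1+\operatorname{Tr}T+O(\|T\|_1^2)$ then gives $(\det W)'=\operatorname{Tr}(C)\det W$.

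**(C) $GL(\mathcal L)=E(\mathcal L)$.** This is the Eilenberg swindle. Given $g\in GL_m(\mathcal L)$, use a unitary $H^m\cong\bigoplus_{\mathbb N}H^m$ to regard $g^\infty=g\oplus g\oplus\cdots$ as an element of $GL_m(\mathcal L)$. Then $g\oplus g^\infty\oplus1$ and $1\oplus g^\infty\oplus1$ are conjugate in $GL_{3m}(\mathcal L)$. Hence $g$ is trivial in the abelian group $GL(\mathcal L)/E(\mathcal L)$.

## 3. The proof

The compression of an invertible operator need not be invertible. We therefore compress the logarithmic derivative of a path and integrate it. For an edge $\gamma\in X_1$, solve

$$
U'=s(\gamma'\gamma^{-1})\,U,\qquad U(0)=1,
$$

and put $U_\gamma=U(1)$. Since $U_{\gamma\oplus1}=U_\gamma\oplus1$, this is a well-defined element of $GL(\mathcal L)=E(\mathcal L)$.

**Lemma 1.** *For every edge $\gamma$, we have $q(U_\gamma)=R(\gamma(1))$.*

*Proof.* With $x=\gamma'\gamma^{-1}$,

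$$
\big(U^{-1}s(\gamma)\big)'=U^{-1}\big(s(x\gamma)-s(x)s(\gamma)\big).
$$

By (1), the right side is trace class and continuous in trace norm. Integrating shows that $U_\gamma^{-1}s(\gamma(1))-1$ is trace class. ∎

**Lemma 2.** *For every triangle $\sigma\in X_2$,*

$$
\det\big(U_{\sigma_1}^{-1}U_{\sigma_0}U_{\sigma_2}\big)=e^{I(\sigma)}.
$$

*Proof.* Sweep out the triangle by rays from $\mathbf 0$. For $(t,r)\in[0,1]^2$ put

$$
g(t,r)=\sigma\big(t(1-r),tr\big),\qquad x=(\partial_tg)g^{-1},\qquad y=(\partial_rg)g^{-1},
$$

and let $a=s(x)$, $b=s(y)$. Equality of mixed partial derivatives gives $\partial_ty-\partial_rx=[x,y]$. Applying $s$, we get

$$
\partial_tb-\partial_ra-[a,b]=\Omega(x,y).
$$

Define transport along the rays and along the far edge by

$$
\partial_tU=aU,\quad U(0,r)=1;\qquad\qquad V'(r)=b(1,r)V(r),\quad V(0)=1.
$$

Put $C=U^{-1}(bU-\partial_rU)$. It vanishes at $t=0$, because $g(0,r)$ and $U(0,r)$ are constant. The product rule gives

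$$
\partial_tC=U^{-1}\big(\partial_tb-\partial_ra-[a,b]\big)U=U^{-1}\Omega(x,y)\,U.
$$

The right side is continuous in trace norm on the square. Hence $C(1,r)$ is trace class and trace-norm continuous in $r$, and by (2),

$$
\operatorname{Tr}C(1,r)=\int_0^1\tau(x,y)\,dt.
$$

Now let $W(r)=U(1,r)^{-1}V(r)\,U(1,0)$. Then $W(0)=1$ and $W'(r)=C(1,r)W(r)$. The three edges of $\sigma$ are

$$\sigma_2(t)=g(t,0),\qquad \sigma_1(t)=g(t,1),\qquad \sigma_0(r)=g(1,r)g(1,0)^{-1},$$

so $W(1)=U_{\sigma_1}^{-1}U_{\sigma_0}U_{\sigma_2}$. By Liouville's formula,

$$
\det W(1)=\exp\int_0^1\!\!\int_0^1\tau(x,y)\,dt\,dr.
$$

Finally, $x=(1-r)\omega_1+r\omega_2$ and $y=t(\omega_2-\omega_1)$, so $\tau(x,y)=t\,\tau(\omega_1,\omega_2)$. The map $(t,r)\mapsto(t(1-r),tr)$ has Jacobian $t$. The double integral is therefore $I(\sigma)$. ∎

**Proof of the theorem.** Take $\xi\in K_2^{\rm rel}(\mathcal M^1)$, and let the cycle $z=\sum n_\sigma\sigma$ represent its Hurewicz image.

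By (3) and Lemma 1, the simplicial map $R\theta$ sends each edge $\gamma$ to $q(U_\gamma^{-1})\in E(\mathcal C)$. So it takes values in $BE(\mathcal C)$. By naturality of the plus construction and the Hurewicz map, $R_*\theta_*\xi\in H_2(E(\mathcal C))$ is the class of $R\theta(z)$. Again by (3) and Lemma 1, this cycle lifts to

$$
\tilde c=\sum n_\sigma\,[U_{\sigma_2}^{-1}\,|\,U_{\sigma_0}^{-1}].
$$

Since $z$ is a cycle, $\sum n_\sigma(\sigma_0+\sigma_2)=\sum n_\sigma\sigma_1$ in the free abelian group on the edges. Applying $\gamma\mapsto[U_\gamma^{-1}]$ to this relation gives

$$
\begin{aligned}
\partial\tilde c
&=\sum n_\sigma\big([U_{\sigma_0}^{-1}]+[U_{\sigma_2}^{-1}]-[U_{\sigma_2}^{-1}U_{\sigma_0}^{-1}]\big)\\
&=\sum n_\sigma\big([U_{\sigma_1}^{-1}]-[U_{\sigma_2}^{-1}U_{\sigma_0}^{-1}]\big).
\end{aligned}
$$

Each difference in the last line lies in $J_1$, by Lemma 1 and the relation $\sigma_1(1)=\sigma_0(1)\sigma_2(1)$. Now (6), Lemma 2 and (4) give

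$$
d(R_*\theta_*\xi)
=\prod_\sigma\det\big(U_{\sigma_1}^{-1}U_{\sigma_0}U_{\sigma_2}\big)^{n_\sigma}
=\exp\sum_\sigma n_\sigma I(\sigma)
=\exp\tau(\mathrm{ch}_2^{\rm rel}\xi). \tag{7}
$$

By (5), the right side is $\exp M(\theta_*\xi)$. Every element of $K_2(\mathcal M^1)$ has the form $\theta_*\xi$, so the theorem follows. ∎

## 4. Consequences

An odd unital 2-summable Fredholm module over a unital $\mathbb C$-algebra $\mathcal A$ gives a homomorphism $\rho_F:\mathcal A\to\mathcal M^1$. No topology on $\mathcal A$ is assumed. Its multiplicative character is $M_F=M\circ(\rho_F)_*$.

Put $\mathcal E=s(\rho_F(\mathcal A))+\mathcal L^1$ and $\mathcal B=\mathcal E/\mathcal L^1$. Let $\iota:\mathcal B\to\mathcal C$ be the inclusion, and let $R_F:\mathcal A\to\mathcal B$ be the surjection $a\mapsto q(s(\rho_F(a)))$. The determinant invariant of the extension $0\to\mathcal L^1\to\mathcal E\to\mathcal B\to0$ is $d_F=d\circ\iota_*$.

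**Corollary** ([K, Corollary 4.8]). *On $K_2(\mathcal A)$, we have $\exp\circ M_F=d_F\circ(R_F)_*$.*

*Proof.* Compose the theorem with $(\rho_F)_*$ and use $R\circ\rho_F=\iota\circ R_F$. ∎

**Remark 1.** The proof of (7) does not assume that (5) is independent of the choice of $\xi$. In fact it proves this: if $\theta_*\xi=0$, then (7) forces $\tau(\mathrm{ch}_2^{\rm rel}\xi)\in2\pi i\mathbb Z$. So this part of the Connes–Karoubi construction is recovered without an index computation.

**Remark 2.** The proof of (7) used only that $s$ is bounded, linear and unital, and that $s(xy)-s(x)s(y)$ is a bounded bilinear map into $\mathcal L^1$. Thus (7) holds on $K_2^{\rm rel}(A)$ for every unital Banach algebra $A$ with such a map $s:A\to\mathcal L$, taking $R=q\circ s$ and $\tau(x,y)=\operatorname{Tr}\big(s([x,y])-[s(x),s(y)]\big)$.

## References

[B] L. G. Brown, *The determinant invariant for operators with trace class self commutators*, Proc. Conf. on Operator Theory, Lecture Notes in Math. 345, Springer, 1973, 210–228.

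[CK] A. Connes and M. Karoubi, *Caractère multiplicatif d'un module de Fredholm*, K-Theory 2 (1988), 431–463.

[E] T. Ehrhardt, *A generalization of Pincus' formula and Toeplitz operator determinants*, Arch. Math. 80 (2003), 302–309.

[HH] J. W. Helton and R. E. Howe, *Integral operators: commutators, traces, index and homology*, Proc. Conf. on Operator Theory, Lecture Notes in Math. 345, Springer, 1973, 141–209.

[HK] E. Ha and V. Kasatkin, *Fredholm modules and the Beilinson–Bloch regulator*, arXiv:1509.02864.

[K] J. Kaad, *Comparison of secondary invariants of algebraic K-theory*, arXiv:0804.1589. Numbering refers to the arXiv text.

[KNW] J. Kaad, R. Nest and J. Wolfson, *A higher Kac–Moody extension for two-dimensional gauge groups*, arXiv:2110.01649.

[Mi] J. Migler, *Joint torsion equals the determinant invariant*, arXiv:1403.4882.

[PS] A. Pressley and G. Segal, *Loop Groups*, Clarendon Press, Oxford, 1986.

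[Q] D. Quillen, *Algebra cochains and cyclic cohomology*, Publ. Math. IHÉS 68 (1988), 139–174.

[S] B. Simon, *Trace Ideals and Their Applications*, Cambridge University Press, 1979.
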